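\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{The two deformation-stability length scales and an exact light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stable deformation of the Poincar\'{e}-Heisenberg algebra contains a
length $\ell$, a curvature radius $R$ and a sign $\epsilon$ which decides
whether time is discrete. It has been argued that massless wave packets then
deviate from $c$ at order $\ell^2E^2$. Here free propagation is solved without
expanding in $\ell$, $1/R$ or $\hbar$. For both signs, in flat space and at
finite de Sitter radius, the massless wave equation has an invariant
propagator which vanishes identically ahead of every light front. There is no
lag either: in flat space a pulse of any energy content arrives with its
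profile unchanged, and at finite $R$ wave packets obey the undeformed law of
motion. The deviation from $c$ is therefore zero. The signs differ in time
ordering. This is exact for discrete time, whereas for the other sign the flat
propagator has an unavoidable precursor, the step function being replaced by
$(1-e^{-\pi t/\ell})^{-1}$.
\end{abstract}

\section{Introduction}

Lorentz covariant noncommuting coordinates go back to Snyder \cite{Snyder} and
Yang \cite{Yang}. Vilela Mendes \cite{VM94} arrived at Yang's algebra by
requiring relativistic quantum mechanics to be stable under deformations. With
$c=\hbar=1$ and $\eta=(1,-1,-1,-1)$, the algebra consists of the Lorentz
generators $M_{\mu\nu}$, two vectors $x_\mu,p_\mu$ and a scalar $\Im$, with
\begin{equation}
\begin{array}{ll}
[x_\mu,x_\nu]=-i\epsilon\ell^2M_{\mu\nu},\quad &
[p_\mu,p_\nu]=-i\epsilon'R^{-2}M_{\mu\nu},\\[2pt]
[x_\mu,\Im]=i\epsilon\ell^2p_\mu, &
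[p_\mu,\Im]=-i\epsilon'R^{-2}x_\mu,\\[2pt]
[p_\mu,x_\nu]=i\eta_{\mu\nu}\Im. &
\end{array}
\label{alg}
\end{equation}
Time is discrete if $\epsilon=+1$. For finite $R$ we take the de Sitter sign
$\epsilon'=-1$.

For $R=\infty$, a deviation $\Delta v=-3\epsilon\ell^2E^2$ in the speed of
massless packets of energy $E$ was obtained in \cite{VM11}. It was later
replaced by the all-orders formula \cite{VM19}
\begin{equation}
v=\frac{1-\epsilon\ell^2E^2}{1+\epsilon\ell^2E^2},  \label{old}
\end{equation}
which was used to estimate $\ell$ from gamma-ray bursts. Other work on the flat
model points the opposite way. Classical free particles show no time delay
\cite{MS,CCR}, although the detection process may contribute one \cite{MR}.
The observables which commute with the mass shell are undeformed \cite{AA},
the curved case being left open there. For discrete time, Kadyshevsky and
collaborators \cite{DKMM} (see also \cite{Vol}) formulated locality by harmonic
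analysis on momentum space, and found that the free commutator vanishes in the
spacelike part of the spectrum. In $\kappa$-Minkowski space, by contrast, the
light cone is blurred over a width that grows with distance \cite{MeS}, and
times of flight are fuzzy \cite{GPP}.

Trajectories and mean values cannot decide whether some part of a quantum
signal outruns light. That is a question about the front velocity of
Sommerfeld and Brillouin \cite{Bri}. It can be posed exactly in (\ref{alg}),
because a plane front involves only \emph{one} linear combination of the
coordinates, and this is a self-adjoint operator. We prove the following for
the free massless field, in the spinless representations listed in the
Appendix.

\medskip\noindent\textbf{(A)} \textit{For both signs of $\epsilon$, and for $R$
infinite or finite, there is a Poincar\'{e} or de Sitter invariant propagator
for which no signal is received before it is emitted, as measured by any future
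null coordinate.}

\medskip\noindent\textbf{(B)} \textit{For $\epsilon=+1$ the same holds for every
future timelike coordinate. For $\epsilon=-1$, $R=\infty$, there is instead the
precursor (\ref{prec}), which cannot be removed.}

\medskip\noindent\textbf{(C)} \textit{Signals do not lag. For $R=\infty$ a
distant detector receives exactly the emitted profile, Eq.~(\ref{far}). For
finite $R$ the motion of wave packets is independent of $\ell$,
Eq.~(\ref{line}).}

\medskip
The flat $\epsilon=+1$ part of (B) should be regarded as a form of the result
of \cite{DKMM}. The main new step is the treatment of finite $R$, where neither
the coordinates nor the momenta commute. The null fronts and the precursor for
$\epsilon=-1$, and the pulse formula, also appear to be new.

\section{Measuring the speed of signals}

Let $\D$ be the space of smooth states specified in the Appendix and $W$ the
massless wave operator. A \emph{propagator} is a continuous sesquilinear form
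$\A(\phi,j)=\langle\phi,Gj\rangle$ on $\D$ such that
\[
\A(W\phi,j)=\A(\phi,Wj)=\langle\phi,j\rangle .
\]
It is the amplitude for a source $j$ to excite a detector mode $\phi$. Given a
coordinate $U$, call the support of the spectral measure of $U$ in a state the
\emph{window} of that state. The propagator is \emph{ordered} with respect to
$U$ if $\A(\phi,j)=0$ whenever the windows of $\phi$ and $j$ lie in
$(-\infty,b]$ and $[a,\infty)$, with $b<a$.

A vector $y$ belongs to the closed future cone if and only if $n\cdot y\geq0$
for all future null $n$. For commuting coordinates, ordering with respect to
all such $U=n\cdot x$ is therefore precisely Einstein causality.

The condition is not empty in the deformed algebra. For null $U$ the adjoint
action of $e^{isU}$ is polynomial in $s$, so the seminorms of $e^{isU}\psi$ in
$\D$ grow polynomially. Hence
\begin{equation}
h(U)\psi=\int\hat h(s)\,e^{isU}\psi\,ds\in\D\qquad(h\in C_c^\infty,\ \psi\in\D),
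\label{hU}
\end{equation}
and there are smooth states with arbitrarily short windows.

In the rest of this section $R=\infty$ and $W=-p^2$. States are functions on
the quadric $\Sigma$: $\Im^2+\epsilon\ell^2p^2=1$, with measure $d^4p/|\Im|$,
and
\begin{equation}
x_\mu=-i\xi_\mu,\qquad
\xi_\mu=\Im\frac{\partial}{\partial p^\mu}-\epsilon\ell^2p_\mu
\frac{\partial}{\partial\Im}.  \label{xi}
\end{equation}
Let $G$ be multiplication by the distribution
\begin{equation}
G=-\frac{1}{p^2+i0\,\Im p^0}.  \label{G}
\end{equation}
The mass shell lies at $\Im=\pm1$. On $\Im>0$ and on $\Im<0$ the $p^\mu$ are
coordinates, and (\ref{G}) means the Fourier transform of the ordinary retarded
and advanced Green function, respectively. Near $\Im=0$ it is the smooth
function $1/W$. This defines a Poincar\'{e} invariant propagator.

\subsection{A distant detector}

Fix $n=(1,\mathbf{n})$ with $|\mathbf{n}|=1$. Put $U=n\cdot x$, $q=n\cdot p$
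and $\bar q=p^0+\mathbf{n}\cdot\mathbf{p}$, so that $p^2=q\bar q-p_\perp^2$.
The operator $e^{iLq}$ displaces a detector by $Ln^\mu\Im$. It commutes with
$U$ and so leaves the window unchanged. We compute $F(L)=\A(e^{iLq}\phi,j)$ for
large $|L|$.

Choose a smooth partition $1=\zeta_++\zeta_0+\zeta_-$ in the variable $\Im$,
with $\zeta_\pm$ supported in $\pm\Im\geq1/3$ and $\zeta_0$ in $|\Im|\leq2/3$.
Split $F=F_++F_0+F_-$ accordingly. On the support of $\zeta_0$ one has
$|p^2|\geq5/(9\ell^2)$. There the vector field
\[
Y=\partial_q-\frac{\bar q}{p^2}\left(\bar q\,\partial_{\bar q}
+\tfrac12\,p_\perp\cdot\partial_{p_\perp}\right)
\]
is polynomially bounded with all its derivatives, and satisfies $Yp^2=0$,
$Yq=1$. It is tangent to $\Sigma$, and repeated integration by parts shows that
$F_0$ decreases faster than any power.

The functions $\rho_\pm=\zeta_\pm\bar\phi j/|\Im|$ are Schwartz functions of
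$p\in\mathbb{R}^4$. With $\check\rho_\pm(y)=\int e^{-iy\cdot p}\rho_\pm\,d^4p$,
the other two terms are ordinary retarded and advanced potentials,
\[
F_\pm(L)=\int d^3y\,
\frac{\check\rho_\pm(L\mp|L\mathbf{n}-\mathbf{y}|,\mathbf{y})}
{4\pi|L\mathbf{n}-\mathbf{y}|}.
\]
As $L\to+\infty$, $F_-$ decreases rapidly, and so does the part
$|\mathbf{y}|>L/2$ of $F_+$. Dominated convergence in the remaining part gives
\[
LF_+(L)\to\frac1{4\pi}\int d^4y\,\delta(n\cdot y)\check\rho_+(y)
=2\pi^2\int dE\,\rho_+(En).
\]
For $L\to-\infty$ the two terms exchange roles. In particular $F(L)\to0$ at
both ends.

Only the line $(p,\Im)=(En,1)$ contributes to the limit. By (\ref{xi}) this
line is an orbit of $n\cdot\xi$, and on it $n\cdot\xi=\partial/\partial E$ for
every $\ell$. Define the profile
\[
j_n(u)=(2\pi)^{-1/2}\int dE\,e^{-iuE}j(En,1).
\]
Then (\ref{hU}) gives $(h(U)j)_n(u)=h(u)j_n(u)$. Thus $u$ is the spectral
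variable of the retarded time $U$, and $j_n$ vanishes outside the window of
$j$. Allowing the detector an extra delay $\tau$, we obtain
\begin{equation}
\lim_{L\to+\infty}L\,\A\big(e^{iLq}e^{i\tau p^0}\phi,j\big)
=2\pi^2\int du\ \overline{\phi_n(u-\tau)}\,j_n(u).  \label{far}
\end{equation}
This is the radiation field of the commutative wave equation \cite{Fri}. What
is emitted during an interval of retarded time is received during that same
interval, whatever its energy content.

\subsection{The front}

Where $q\neq0$, use the coordinates $q$, $p_\perp$ and
$\sigma=-\epsilon\Im/(\ell^2q)$ on $\Sigma$. The measure is
$dq\,d^2p_\perp\,d\sigma$, and
\[
U=-i\partial_\sigma,\qquad W=\epsilon\ell^2q^2\big(\sigma^2-(\ell^2q)^{-2}\big).
\]
On the shell $\partial_\sigma p^2=2\Im q$ has the sign of $\Im p^0$. So the
prescription (\ref{G}) is $\sigma\to\sigma+i0$, for every choice of
$\mathbf{n}$, and
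\begin{equation}
G=-\frac\epsilon q\int_0^\infty du\,\sin\Big(\frac{u}{\ell^2q}\Big)e^{iu\sigma}.
\label{null}
\end{equation}
The factor $e^{iu\sigma}$ raises $U$ by $u\geq0$. Hence, if the window of $\phi$
precedes that of $j$, then $\A(h(q)\phi,j)=0$ for all
$h\in C_c^\infty(\mathbb{R}\setminus\{0\})$. The Fourier transform of $F$ is
then supported at the origin, so $F$ is a polynomial. Since $F$ tends to zero,
$\A(\phi,j)=F(0)=0$. This proves (A) for $R=\infty$.

\subsection{Time ordering}

Put $k=|\mathbf{p}|$ and $\gamma^2=|1+\epsilon\ell^2k^2|$. Let $\sigma$ now be
the flow parameter of $\xi_0$, so that $x^0=-i\partial_\sigma$ and the measure
is $d\sigma\,d^3p$. Again (\ref{G}) means $\sigma\to\sigma+i0$.

For $\epsilon=+1$, $(\Im,\ell p^0)=\gamma(\cos\ell\sigma,\sin\ell\sigma)$ and
\[
W=\frac{\gamma^2}{2\ell^2}(\cos2\ell\sigma-\cos2\ell\omega),\qquad
\tan\ell\omega=\ell k .
\]
Using $\gamma^2\sin2\ell\omega=2\ell k$ and summing a geometric series,
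\begin{equation}
G=2\ell\sum_{t=2\ell,4\ell,\dots}\frac{\sin\omega t}{k}\,e^{it\sigma}.
\label{disc}
\end{equation}
The coefficients are bounded by $2\ell t$, and neither side has a term
concentrated at $k=0$. Only $t>0$ occurs. So $G$ is ordered with respect to
$x^0$ and, by invariance, with respect to the time of every frame.

For $\epsilon=-1$, $(\Im,\ell p^0)=\pm\gamma(\cosh\ell\sigma,\sinh\ell\sigma)$
if $\ell k<1$, with the two entries exchanged if $\ell k>1$. In both cases
\[
W=\frac{\gamma^2}{2\ell^2}(\cosh2\ell\omega-\cosh2\ell\sigma),\qquad
\omega=\frac1{2\ell}\log\left|\frac{1+\ell k}{1-\ell k}\right| .
\]
Write $G=\int dt\,g(t)e^{it\sigma}$, so that
$2\pi g(t)=\int_{\mathbb{R}+i0}e^{-it\sigma}W^{-1}d\sigma$. The function $1/W$
has period $i\pi/\ell$. Lowering the contour by one period multiplies the
integral by $e^{-\pi t/\ell}$. It crosses only the poles $\sigma=\pm\omega$,
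where $1/W$ has residues $\mp1/(2k)$. Therefore
\begin{equation}
g(t)=\frac{\sin\omega t}{k}\ \frac{1}{1-e^{-\pi t/\ell}}.  \label{prec}
\end{equation}
For $t<0$ this decays exponentially but is not zero. Any other distribution on
$\Sigma$ which inverts $W$ differs from $G$ by delta functions at
$\sigma=\pm\omega$. These add undamped terms $e^{\mp i\omega t}$ to $g$ and
cannot cancel the precursor. This proves (B) for $R=\infty$.

\subsection{Comparison with the earlier formula and with data}

It is stressed in \cite{VM11} that $p^0$ does not shift time by a number. The
speed, however, does not depend on how the detector is moved. For any real
smooth $\Gamma(p,\Im)$,
\[
e^{-iL\Gamma}x^\mu e^{iL\Gamma}=x^\mu+LV^\mu,\qquad V^\mu=\xi^\mu\Gamma .
\]
Let $\bar\phi j$ have compact support in $\{\Im>0,\ p^0>0\}$. Suppose that on
this support $V\neq0$, and that $V$ is not parallel to $p$ at any point of the
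shell. Near each such point some Lorentz vector field has a nonzero derivative
$(p_\mu V_\nu-p_\nu V_\mu)/\Im$ on $\Gamma$. That field preserves $G$ and the
measure. Off the shell $G$ is smooth and $d\Gamma\neq0$. A partition of unity
and integration by parts show that $\A(e^{iL\Gamma}\phi,j)$ decreases faster
than any power of $L$. A distant detector thus responds only if it has been
displaced along the null vector $p$.

The same formula locates the origin of (\ref{old}). Let
$\Omega(z)=\int_0^z(1+\epsilon\ell^2s^2)^{-1}ds$ and $\beta=\epsilon\ell^2E^2$,
with $\beta>-1$. The time-shift generator of \cite{VM19} is $\Omega(p^0/\Im)$,
which equals $\Omega(k/\Im)$ on the shell. There, the components of $V$ along
time and along $\mathbf{p}$ are
\[
\frac{(-\beta,\,1-\beta)}{1+\beta}\ \text{ for }\Gamma=-\Omega(k/\Im),\qquad
\frac{(1+\beta,\,\beta)}{1+\beta}\ \text{ for }\Gamma=\Omega(p^0/\Im).
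\]
The first generator evolves the packet and the second advances the clock.
Eq.~(\ref{old}) is the spatial component of the first divided by the time
component of the second. But each generator also moves the other coordinate.
The total displacement is $(1,1)/(1+\beta)$, which is null.

The corrected OPERA value \cite{OPERA},
$(v-c)/c=(2.7\pm3.1\,{}^{+3.4}_{-3.3})\times10^{-6}$, and the SN1987A bound
$|v-c|/c\lesssim2\times10^{-9}$ \cite{Longo} agree with (\ref{far}) for every
$\ell$. The estimates $\ell\simeq3\times10^{-18}$\,cm \cite{VM11} and
$\ell\simeq10^{-19}$\,cm \cite{VM19} do not follow from free propagation.

\section{Measuring the speed of signals at finite $R$}

The algebra (\ref{alg}) is that of the generators $M_{ab}$ for the metric
$(1,-1,-1,-1,-1,\epsilon)$, with
\[
p_\mu=M_{\mu4}/R,\qquad x_\mu=\ell M_{\mu5},\qquad\Im=-\ell M_{45}/R .
\]
The $M_{AB}$, $A,B=0,\dots,4$, generate the de Sitter group $SO_0(1,4)$, under
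which $X^A=(x^\mu,R\Im)$ is a vector. Put $\nu=R/\ell$. For $\epsilon=-1$ the
representation used has integer $\nu\geq2$. The massless, conformally coupled,
wave operator is
\[
W=R^{-2}\big(\tfrac12M_{AB}M^{AB}+2\big).
\]
Commutative de Sitter space inherits its causal order from $\mathbb{R}^{1,4}$.
So Einstein causality is ordering with respect to $N\cdot X$ for all future
null five-vectors $N$.

For each sign we solve the wave equation forwards in one coordinate, and then
show that the solution is de Sitter invariant. For this it suffices to prove
\begin{equation}
\A(M_{AB}\phi,j)=\A(\phi,M_{AB}j),\qquad\phi,j\in\D,  \label{inv}
\end{equation}
because the group acts smoothly on $\D$, and (\ref{inv}) makes the derivative of
$\A(e^{isM_{AB}}\phi,e^{isM_{AB}}j)$ vanish.

\subsection{The front for $\epsilon=+1$}

States are functions $f=\sum_mf_me^{im\theta}$ on $S^1\times S^3$, and $f_m$ is
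the field at time $X^0=m\ell$. Let $\kappa=(1-\Delta_{S^3})^{1/2}$. By
(\ref{fac}) in the Appendix, $R^2W=B'B$ with
\begin{equation}
\begin{array}{l}
2(Bf)_m=(m-\kappa+i\nu)f_{m-1}-(m-\kappa-i\nu)f_{m+1},\\[3pt]
2(B'g)_m=(m-1+\kappa+i\nu)g_{m-1}-(m+1+\kappa-i\nu)g_{m+1}.
\end{array}
\label{rec}
\end{equation}
Every coefficient has an inverse of norm at most $1/\nu$. Let $\mathcal{F}$ be
the space of sequences $(f_m)$ which involve finitely many harmonics of $S^3$
and vanish for $m$ sufficiently negative. Solving (\ref{rec}) forwards shows
that $W$ is a bijection of $\mathcal{F}$. Call its inverse $G$.

To bound $G$, set $b_m=(m+\kappa-i\nu)g_m$. The equations $B'g=R^2j$ and $Bf=g$
become
\[
b_{m+1}=\frac{m-1+\kappa+i\nu}{m-1+\kappa-i\nu}\,b_{m-1}-2R^2j_m,
\]
\[
f_{m+1}=\frac{m-\kappa+i\nu}{m-\kappa-i\nu}\,f_{m-1}-\frac{2g_m}{m-\kappa-i\nu}.
\]
The factors multiplying $b_{m-1}$ and $f_{m-1}$ are unitary. A source at the
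single time $m'$ therefore gives $\|g_m\|\leq2R^2\|j_{m'}\|/\nu$, and then
\begin{equation}
\|G_{mm'}\|\leq2\ell^2(m-m')\ \ (m>m'),\qquad G_{mm'}=0\ \ (m\leq m').
\label{bound}
\end{equation}
This is uniform in the harmonic. Hence
$\A(\phi,j)=\sum\langle\phi_m,G_{mm'}j_{m'}\rangle$ is continuous on
$\D=C^\infty(S^1\times S^3)$. It is a propagator ordered with respect to $X^0$,
and by (\ref{rec}) it is the only one.

Each $M_{AB}$ changes $m$ and the degree of a harmonic by at most one, so it
preserves $\mathcal{F}$. It commutes with $W$ and hence with $G$. This gives
(\ref{inv}) for finite sums of harmonics of $S^1\times S^3$, and by continuity
on $\D$. Thus $\A$ is invariant, and it is ordered with respect to $N\cdot X$
for every future timelike $N$.

Now let $N$ be future null, $U=N\cdot X$ and $U_\delta=U+\delta X^0$ with
$0\leq\delta\leq1$. The real $6\times6$ matrix $Z$ of this generator obeys
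$Z^3=-a^2Z$ with $a$ real. So
\[
e^{sZ}=1+\frac{\sin as}{a}Z+\frac{1-\cos as}{a^2}Z^2=O(1+s^2)
\]
uniformly in $\delta$. The seminorms of $e^{isU_\delta}\psi$ therefore have
polynomial bounds uniform in $\delta$. By (\ref{hU}) and dominated convergence,
$h(U_\delta)\psi\to h(U)\psi$ in $\D$. Since $U_\delta$ is timelike for
$\delta>0$, we get
\[
\A(h_1(U)\phi,h_2(U)j)=0
\]
whenever $h_1,h_2\in C_c^\infty$ and the support of $h_1$ precedes that of
$h_2$.

Finally suppose the window of $\phi$ precedes that of $j$. Take
$h\in C_c^\infty$ with $h(0)=1$. The states $h(U/r)\phi$ and $h(U/r)j$ have the
form just treated, and by (\ref{hU}) they tend to $\phi$ and $j$ in $\D$ as
$r\to\infty$. Hence $\A(\phi,j)=0$. This proves (A) and (B) for $\epsilon=+1$.

\subsection{The front for $\epsilon=-1$}

Here we start from the null coordinate $U=x^0+R\Im$. For either sign, the
Appendix gives variables $P=(\mathbf{k},u)\in\mathbb{R}^4$ in which
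\begin{equation}
U=\ell u,\qquad
x^i=i\ell\Big(u\frac{\partial}{\partial k_i}+\epsilon k_i\partial_u\Big),\qquad
R^2W=\partial_uQ\,\partial_u+\frac{\nu^2k^2}{Q},  \label{ode}
\end{equation}
where $k=|\mathbf{k}|$ and $Q=u^2-\epsilon k^2$. Let $\chi$ be a function of
$u/k$ with $\partial_u\chi=k/Q$. Then
\begin{equation}
R^2W=\frac{k^2}{Q}\,(\partial_\chi^2+\nu^2).  \label{osc}
\end{equation}

For $\epsilon=-1$ one has $Q=|P|^2$ and $\chi=\arctan(u/k)$. The Hilbert space
is $L^2(d^4P)$, and the forward solution of $W\psi=j$ is
\begin{equation}
(Gj)(\mathbf{k},u)=\frac{R^2}{\nu k}\int_{-\infty}^udu'\,
\sin\big(\nu\chi(u)-\nu\chi(u')\big)\,j(\mathbf{k},u').  \label{GR}
\end{equation}
It is shown in the Appendix that states in $\D$ satisfy, for all $\alpha$ and
$r$,
\begin{equation}
|\partial^\alpha\psi(P)|\leq C_{\alpha r}|P|^{-1-|\alpha|}(1+|P|)^{-r},
\label{sym}
\end{equation}
with constants that are continuous seminorms on $\D$. So $\int|\psi|\,du$ is
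$O(|\log k|)$ at small $k$ and decreases rapidly at large $k$. The estimate
\begin{equation}
|\A(\phi,j)|\leq\frac{R^2}{\nu}\int\frac{d^3k}{k}
\int|\phi|\,du\int|j|\,du'  \label{est}
\end{equation}
then shows that (\ref{GR}) defines a continuous form. Integration by parts in
$u$ shows that it is a propagator. It is visibly ordered with respect to $U$.

It remains to prove (\ref{inv}). On $k\neq0$ each generator $M$ is a symmetric
differential operator with smooth coefficients which commutes with $W$. For
$j\in C_c^\infty(k\neq0)$, the function $MGj-GMj$ solves the homogeneous
equation in $u$ and vanishes for large negative $u$. It is therefore zero. This
proves (\ref{inv}) on $C_c^\infty(k\neq0)$, and by (\ref{est}) for Schwartz
functions supported away from $k=0$.

For general $\phi,j\in\D$, apply this to $\zeta_\delta\phi$ and
$\zeta_\delta j$. Here $\zeta_\delta=\zeta(k/\delta)$, with $\zeta$ smooth,
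equal to $0$ below $1/2$ and to $1$ above $1$. The terms in which $M$ does not
act on the cutoff converge to the two sides of (\ref{inv}), by dominated
convergence. The generators are, up to constant factors, the $k_i$, the
rotations of $\mathbf{k}$, the dilation $P\cdot\partial+2$, and
\begin{equation}
K_i=k_i\,\partial^2-2(P\cdot\partial+2)\frac{\partial}{\partial k_i}
+\frac{\nu^2k_i}{|P|^2},  \label{K}
\end{equation}
where $\partial=\partial/\partial P$. In each case $[M,\zeta_\delta]\psi$ is
supported in $\delta/2\leq k\leq\delta$. By (\ref{sym}) it is bounded there by
$C\delta^{-1}|P|^{-1}(1+|P|)^{-r}$. Its contribution to (\ref{est}) is
\[
O\big(\delta^3\cdot\delta^{-1}\cdot\delta^{-1}\log^2\delta\big)\to0 .
\]
Thus $\A$ is invariant. The de Sitter group is transitive on future null
directions, so $\A$ is ordered with respect to all of them. This completes the
proof of (A).

\subsection{Wave packets}

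For either sign, (\ref{osc}) shows that on $Q\neq0$, $k\neq0$, the solutions of
$W\psi=0$ are sums of
\[
\psi_\pm=e^{\pm i\nu\chi}f(\mathbf{k}).
\]
For $\epsilon=+1$ the excluded set $Q=0$ is where the redshifted momentum
$k/|U|$ equals $1/\ell$, and each region it bounds is treated separately. Since
\[
\Big(u\frac{\partial}{\partial k_i}+\epsilon k_i\partial_u\Big)\chi
=\frac{-u^2+\epsilon k^2}{Q}\,\frac{k_i}{k}=-\frac{k_i}{k},
\]
and $\ell\nu=R$, Eq.~(\ref{ode}) gives the exact identity
\begin{equation}
x^i\psi_\pm=e^{\pm i\nu\chi}\Big(U\,i\frac{\partial}{\partial k_i}
\pm R\,\frac{k_i}{k}\Big)f .  \label{line}
\end{equation}
The operator in brackets does not contain $\ell$.

In the flat slicing of de Sitter space the scale factor is $U/R$, the conformal
time is $T=-R^2/U$ and the comoving position is $Rx^i/U$. Take $f$ normalized
and in $C_c^\infty(k\neq0)$. The mean value at fixed $U$ is
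$\langle x^i\rangle_U=\int d^3k\,\bar\psi_\pm x^i\psi_\pm$, and (\ref{line})
gives
\begin{equation}
\frac{d}{dT}\,\frac{R\langle x^i\rangle_U}{U}
=\mp\int d^3k\,|f|^2\,\frac{k_i}{k}.  \label{speed}
\end{equation}
The velocity is the mean of a unit vector, as in the commutative theory. A
collimated packet moves at $c$, whatever its energy. This completes the proof
of (C).

\section{Remarks and conclusions}

1) Neither deformation parameter, alone or together with the other, changes the
speed of free massless signals. Events cannot be localized in all coordinates
at once, but every light front stays sharp at all distances.

2) The stability argument leaves $\epsilon$ undetermined. If one also demands
that the response never precede the source in time, (\ref{prec}) excludes
$\epsilon=-1$ in flat space and so selects discrete time. There is no conflict
between (\ref{prec}) and (A). Although $2x^0=(x^0-x^1)+(x^0+x^1)$, the two terms
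do not commute, and ordering for each does not imply ordering for the sum.

3) For $R=\infty$, $\mathrm{ad}(n\cdot x)$ is nilpotent on $p^\mu$. Commuting
$h(n\cdot x)$ through a polynomial in $p$ thus produces only finitely many
derivatives of $h$, so such polynomials do not enlarge windows. Statement (A)
therefore holds also for the Weyl propagator and for the field strength radiated
by a conserved current, which are polynomials in $p$ times $G$.

4) Interactions, including those in the source and the detector \cite{MR}, have
not been considered. Nor have the anti-de Sitter sign $\epsilon'=+1$ and the
form of the precursor at finite $R$.

\section{Appendix A: Representations used in the text}

1 - For $R=\infty$ we use the momentum representation (\ref{xi}) of
\cite{VM11}, with the Casimir operator $\Im^2+\epsilon\ell^2p^2$ set to one.
The space $\D$ consists of the restrictions to $\Sigma$ of Schwartz functions on
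$\mathbb{R}^5$.

\medskip
2 - For finite $R$, let $M_{ab}=i(z_a\partial_b-z_b\partial_a)$ act on smooth
functions on the cone $z\cdot z=0$, $z\neq0$ (its forward half if
$\epsilon=-1$). The functions are homogeneous of degree $\lambda-2$, where
\[
\lambda=-i\nu\quad(\epsilon=+1),\qquad\lambda=\nu\quad(\epsilon=-1).
\]
The Casimir relation $\frac12M_{ab}M^{ab}=\lambda^2-4$ reads
\[
X\cdot X=-R^2-\epsilon\ell^2(R^2W+2).
\]
This is the de Sitter hyperboloid for $\ell\to0$ and the quadric $\Sigma$ for
$R\to\infty$.

\medskip
3 - For $\epsilon=+1$ restrict to $z=(\cos\theta,w,-\sin\theta)$, $w\in S^3$.
The degree has real part $-2$, so the action on $L^2(S^1\times S^3)$ is unitary.
Write $S=\sin\theta$, $C=\cos\theta$, and let $\nabla$ be the tangential
gradient on $S^3$. Then
\[
X^0=-i\ell\partial_\theta,\qquad M_{0i}=i(C\nabla_i-w_iD),\qquad
D=S\partial_\theta+(2+i\nu)C,
\]
for $i=1,\dots,4$, and the $M_{ij}$ are the rotations of $S^3$. The operator
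identities $\sum w_i\nabla_i=0$, $\sum\nabla_iw_i=3$ and
$\sum\nabla_i^2=\Delta_{S^3}$ give
\[
R^2W=D^2-3CD+S^2(\kappa^2-1)+2 .
\]
Since $[D,C]=-S^2$ and $[D,S]=SC$, this factorizes as
\begin{equation}
R^2W=(D-2C+i\kappa S)(D-C-i\kappa S)=B'B.  \label{fac}
\end{equation}
Taking Fourier coefficients in $\theta$ gives (\ref{rec}).

\medskip
4 - For either sign let $N=(1,0,0,0,-1)$, so that $N\cdot X=x^0+R\Im$. Restrict
to the section $N\cdot z=1$. For $\epsilon=+1$ there is a second section,
$N\cdot z=-1$, with the same formulas. States become functions $\Phi$ of
$y=(\mathbf{y},y_5)$, where these coordinates are $z^1,z^2,z^3,z^5$ with signs
chosen so that
\[
U=-i\ell\,\partial_{y_5},\qquad
x^i=-i\ell\,(y_i\partial_{y_5}+\epsilon y_5\partial_{y_i}).
\]
Multiplication by $|z^5|^{2-\lambda}$ commutes with the $M_{AB}$ and produces
functions of degree zero. On these,
$\frac12M_{AB}M^{AB}=\vartheta(\vartheta-3)-\epsilon y_5^2\nabla_{\mathbf{y}}^2$,
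with $\vartheta=y_5\partial_{y_5}$. Hence, on $\Phi$,
\[
R^2W=(\vartheta+1-\lambda)(\vartheta-\lambda)
-\epsilon y_5^2\nabla^2_{\mathbf{y}} .
\]
On the Fourier transform $\hat\Phi(\mathbf{k},u)$ this is
$Q\partial_u^2+(2\lambda+2)u\partial_u+\lambda(\lambda+1)$. Setting
$\psi=|Q|^{\lambda/2}\hat\Phi$, and using $\lambda^2=-\epsilon\nu^2$ and
$[x^i,Q]=0$, gives (\ref{ode}).

\medskip
5 - For $\epsilon=-1$ the functions on the cone are identified with
$C^\infty(S^4)$, and $y$ is a stereographic coordinate. We use the following
known fact \cite{GJMS,Bra}. The operator with eigenvalue
$\prod_{a=2-\nu}^{\nu+1}(d+a)$ on spherical harmonics of degree $d$ intertwines
the degrees of homogeneity $\nu-2$ and $-\nu-2$, and equals
$(-\partial_y^2)^\nu$ in stereographic coordinates. Thus
$\int\bar\Phi(-\partial_y^2)^\nu\Phi\,d^4y$ is an invariant nonnegative form.
Its null space consists of the polynomials in $z$ of degree $\nu-2$. We let $\D$
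be the quotient of $C^\infty(S^4)$ by this null space.

In the inverted chart $y/y^2$, the null space contains all polynomials of degree
at most $\nu-2$. We may therefore subtract the Taylor polynomial of that order
at $y=\infty$. The resulting representative satisfies
\[
|\partial^\alpha\Phi(y)|\leq C_\alpha(1+|y|)^{\nu-3-|\alpha|},
\]
since $2(\nu-2)-(\nu-1)=\nu-3$. Its Fourier transform is smooth for $P\neq0$ and
decreases rapidly. Splitting the Fourier integral at $|y|\sim1/|P|$, and
integrating by parts in the outer region, gives
$\partial^\alpha\hat\Phi=O(|P|^{-\nu-1-|\alpha|})$. This is (\ref{sym}) for
$\psi=|P|^\nu\hat\Phi$.

When the invariant form is integrated by parts $\nu$ times, the boundary terms
at radius $r$ are $O(r^{-2})$. The form is thus a constant multiple of
$\int|\psi|^2d^4P$. Since $\D$ contains $C_c^\infty(P\neq0)$, its completion is
$L^2(d^4P)$.

The de Sitter generators are the conformal vector fields tangent to $y_5=0$:
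translations and rotations of $\mathbf{y}$, the dilation, and
$y^2\partial_{y_i}-2y_i(y\cdot\partial_y+2-\nu)$. On $\hat\Phi$ the last ones
are proportional to
$k_i\partial^2-2(P\cdot\partial+2+\nu)\partial/\partial k_i$. Conjugation by
$|P|^\nu$ gives (\ref{K}).

\end{document}
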